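\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Geo}{\operatorname{Geo}}

\begin{document}
\title[A short proof of the geometric law]{A short proof of the geometric law\\
for multiple returns until a hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\psi$-mixing stationary processes and shifts, Kifer and Rapaport
estimated the total variation distance between a geometric distribution and
the law of the number of multiple returns to one small set before the first
multiple return to another. We derive both of their estimates from one
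telescoping identity and the definition of $\psi$-mixing. The proof is
self-contained and uses neither Poisson approximation nor auxiliary
independent processes. It also shows that the probabilities of the two sets
need not be comparable.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Consider independent trials, each of which produces a hazard with probability
$p_0$, a return with probability $p_1$, and nothing otherwise. Let $X_{k,0}$
and $X_{k,1}$ be the indicators of a hazard and of a return at the $k$th trial.
Discarding the empty trials, we see that the number of returns before the first
hazard is exactly geometric with the parameter $\rho=p_0/(p_0+p_1)$. This is
also the value of $\rho$ for which the variables
\begin{equation}\label{1.1}
(1-\rho)X_{k,0}-\rho X_{k,1}
\end{equation}
have mean zero.

Now let $\xi_0,\xi_1,\dots$ be a $\psi$-mixing stationary process, let
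$\Gamma_0,\Gamma_1$ be disjoint sets, and take
\begin{equation}\label{1.2}
X_{k,\alpha}=\prod_{i=1}^\ell\bbI_{\Gamma_\alpha}(\xi_{q_i(k)}),\qquad
\alpha=0,1,
\end{equation}
where $\bbI$ denotes an indicator and the times $q_1(k)<\dots<q_\ell(k)$ move
apart as $k$ grows. Different trials now read interlaced, and possibly common,
coordinates. Kifer and Rapaport \cite[Theorem 2.1]{KR2} proved that the number
of returns until a hazard is still approximately geometric when the sets are
small. Their main theorem for dynamical systems \cite[Theorem 2.5]{KR2} is the
corresponding estimate for two cylinder sets of a $\psi$-mixing shift.

We reprove both theorems with somewhat better bounds. The error of the
geometric approximation, up to a truncation term, turns out to be the
expectation of a sum of the variables \eqref{1.1}, each multiplied by a bounded
function of the earlier trials. So it suffices to check that one trial is
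almost uncorrelated with such functions. The same property controls the
truncation term, and one verification of it serves both setups.

The proofs in \cite{KR2} split the distance into five terms by means of two
auxiliary independent arrays. Their central step is the process version of the
Chen--Stein theorem \cite[Theorem 3]{AGG}. They also use mixing lemmas from
\cite{KR1} and, for shifts, the nonconventional Poisson theorem of that paper.
The later extensions to $\phi$-mixing shifts with $\ell=1$ in \cite{KY} and to
arrays in \cite{Ki} rely on \cite{AGG} as well. None of these results is
needed here.

Several of the devices below have a history. Comparing each rare event only
with its past goes back to Freedman \cite{Fr} and Serfling \cite{Se}, and
Chazottes and Collet \cite{CC} used a telescoping sum in place of the
Chen--Stein method to obtain Poisson laws for returns. The difference equation
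in Lemma \ref{lem3.1} is a form of Pek\"oz's Stein equation for the geometric
distribution \cite{Pe}, and the recursion for the tail of the hazard time is
familiar from hitting time statistics \cite{HSV}. Lemma \ref{lem3.2} is a
variant of Lemmas 3.2 and 3.3 of \cite{KR1}; compare also
\cite[Lemma 3.3]{KY}. In Lemma \ref{lem3.3} neighboring trials are deleted as in
Chen's work \cite{Ch}, and overlaps are estimated as in \cite{KR2}. Our
contribution is to apply the telescoping directly to the stopped sum, which
removes all the intermediate approximations.

Section \ref{sec2} contains the statements. Section \ref{sec3} gives the three
lemmas and applies them to stationary processes, and Section \ref{sec4} applies
them to shifts.

\section{Preliminaries and main results}\label{sec2}

\subsection{Stationary processes}
Let $\xi_0,\xi_1,\dots$ be a stationary sequence of random variables on
$(\Omega,\cF,P)$ with the marginal distribution $Q$. For
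$I\subset\bbN=\{0,1,\dots\}$ put $\cF_I=\sigma(\xi_j,\,j\in I)$. For $R\ge1$
let $\psi(R)$ be the least nonnegative number such that
\[
|P(U\cap V)-P(U)P(V)|\le\psi(R)P(U)P(V)
\]
for all $j\ge0$, $U\in\cF_{[0,j]}$ and $V\in\cF_{[j+R,\infty)}$. The function
$\psi$ is nonincreasing. We assume $\psi$-mixing, that is, $\psi(1)<\infty$ and
$\psi(R)\to0$ as $R\to\infty$. By induction, if $U_i\in\cF_{I_i}$ and
$\min I_{i+1}-\max I_i\ge R$ for each $i$, then
\begin{equation}\label{2.1}
P(U_1\cap\dots\cap U_s)\le(1+\psi(R))^{s-1}P(U_1)\cdots P(U_s).
\end{equation}

Fix strictly increasing functions $q_1,\dots,q_\ell:\bbN\to\bbN$ such that
$q_1(k)<\dots<q_\ell(k)$ for all $k$ and
\[
q(k)=\min_{j\ge k}\ \min_{1\le i<\ell}\big(q_{i+1}(j)-q_i(j)\big)\to\infty
\quad\text{as }k\to\infty.
\]
For $\ell=1$ we set $q\equiv\infty$ and $\psi(\infty)=0$. Throughout, $C\ge1$
denotes a constant which depends only on $\ell$ and $\psi(1)$ and may change
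from line to line. We write $\wedge$ and $\vee$ for the minimum and the
maximum, $\cL(Y)$ for the law of $Y$, and
\[
\Geo(\rho)\{j\}=\rho(1-\rho)^j\quad(j\in\bbN),\qquad
d_{TV}(\mu,\nu)=\sup_U|\mu(U)-\nu(U)|.
\]
Given $\{0,1\}$-valued random variables $X_{k,\alpha}$, $k\ge0$, $\alpha=0,1$,
set
\begin{equation}\label{2.2}
\tau=\inf\{k\ge0:X_{k,0}=1\},\qquad S_k=\sum_{0\le j<k}X_{j,1}.
\end{equation}
Both $\tau$ and $S_\tau$ are allowed to take the value $\infty$.

\begin{theorem}\label{thm2.1}
Let $\Gamma_0,\Gamma_1$ be disjoint Borel sets with
$p_\alpha=Q(\Gamma_\alpha)^\ell>0$, let $X_{k,\alpha}$ be given by \eqref{1.2},
and put $\rho=p_0/(p_0+p_1)$. Then for all integers $M,R\ge1$,
\begin{multline}\label{2.3}
d_{TV}(\cL(S_\tau),\Geo(\rho))\le(1-p_0)^M\\
+Cp_0\Big(\big(Q(\Gamma_0)+Q(\Gamma_1)\big)MR+M\psi(R)
+\sum_{k=0}^{M-1}\psi(q(k))\Big).
\end{multline}
\end{theorem}

This contains Theorem 2.1 of \cite{KR2}, which has $C(p_0+p_1)$ in place of
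$Cp_0$, an additional term $2p_1$, and a smallness condition on $\psi(R)$. As a
result, the comparability of the two probabilities can be dropped from
\cite[Corollary 2.2]{KR2}.

\begin{corollary}\label{cor2.2}
The left hand side of \eqref{2.3} tends to zero along any sequence of pairs
$\Gamma_0,\Gamma_1$ as above with $Q(\Gamma_0)+Q(\Gamma_1)\to0$.
\end{corollary}

\subsection{Shifts}
Now let $\Omega=\cA^\bbN$ with a finite or countable alphabet $\cA$, let $T$ be
the left shift, and let $P$ be a $T$-invariant probability, not a point mass,
under which the coordinate process is $\psi$-mixing. Denote by $A_n^\omega$ the
cylinder of all sequences which begin with $\omega_0,\dots,\omega_{n-1}$, and
by $\Omega_P$ the set of $\omega$ with $P(A_n^\omega)>0$ for every $n$. Fix any
$\upsilon>0$ such that
\begin{equation}\label{2.4}
P(A_n^\omega)\le e^{-\upsilon n}\quad\text{for all }\omega\in\Omega,\ n\ge1.
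\end{equation}
The existence of $\upsilon$ is standard (cf.\ \cite[Lemma 3.1]{KY}): for large
$r$ we have $b=(1+\psi(r))\max_\omega P(A_1^\omega)<1$, and \eqref{2.1} applied
to every $r$th letter gives $P(A_n^\omega)\le b^{n/r}$.

Following \cite{KR2}, for cylinders $A,A'$ of lengths $n,m$ put
\begin{align*}
\pi(A)&=\min\{d\ge1:A\cap T^{-d}A\ne\emptyset\}\le n,\\
\pi(A,A')&=\min\{d\ge0:A\cap T^{-d}A'\ne\emptyset\text{ or }
A'\cap T^{-d}A\ne\emptyset\}\le n\wedge m,
\end{align*}
and define
\begin{gather*}
\kappa^{\omega,\eta}_{n,m}=\min\{\pi(A_n^\omega),\pi(A_m^\eta),
\pi(A_n^\omega,A_m^\eta)\},\qquad\gamma(n)=\min\{k\ge0:q(k)\ge2n\},\\
\tau_m^\eta=\inf\Big\{k\ge1:\prod_{i=1}^\ell\bbI_{A_m^\eta}\circ T^{q_i(k)}=1
\Big\},\qquad
\Sigma^{\omega,\eta}_{n,m}=\sum_{k=0}^{\tau_m^\eta-1}\prod_{i=1}^\ell
\bbI_{A_n^\omega}\circ T^{q_i(k)}.
\end{gather*}
The quantity to be estimated is
\[
\Delta^{\omega,\eta}_{n,m}=d_{TV}\Big(\cL(\Sigma^{\omega,\eta}_{n,m}),\
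\Geo\Big(\frac{P(A_m^\eta)^\ell}{P(A_m^\eta)^\ell+P(A_n^\omega)^\ell}\Big)\Big).
\]

\begin{theorem}\label{thm2.3}
Let $\omega,\eta\in\Omega_P$ and $n,m\ge1$. Put $w=n\vee m$,
$\kappa=\kappa^{\omega,\eta}_{n,m}$ and $\delta=we^{-\upsilon\kappa}+\psi(w)$.
Then
\begin{equation}\label{2.5}
\Delta^{\omega,\eta}_{n,m}\le C\big(\gamma(w)e^{-\upsilon(n\wedge m)}
+\delta(1+|\ln\delta|)\big).
\end{equation}
Consequently,
\begin{equation}\label{2.6}
\Delta^{\omega,\eta}_{n,m}\le C\big(\gamma(w)e^{-\upsilon\kappa/2}
+we^{-\upsilon\kappa/2}+\psi(m)^{1/2}\big).
\end{equation}
\end{theorem}

Theorem 2.5 of \cite{KR2} is \eqref{2.6} with the last two terms multiplied by
$1+(P(A_n^\omega)/P(A_m^\eta))^\ell$, under the condition
$\psi(m)<(3/2)^{1/(\ell+1)}-1$. It therefore follows from Theorem \ref{thm2.3}.
Since the ratio is absent from our bound, \cite[Corollary 2.7]{KR2} holds with
no assumption on the speed of mixing.

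\begin{corollary}\label{cor2.4}
Suppose that $\ln(1+\gamma(n))=o(n)$, and let $m(n)$ be positive integers with
$|m(n)-n|=o(n)$. Then $\Delta^{\omega,\eta}_{n,m(n)}\to0$ as $n\to\infty$ for
$P\times P$-almost all $(\omega,\eta)$.
\end{corollary}

\section{Multiple returns of a stationary process}\label{sec3}

\subsection{A telescoping lemma}
Here the trials are arbitrary, and neither stationarity nor mixing is assumed.

\begin{lemma}\label{lem3.1}
Let $X_{k,\alpha}$ be $\{0,1\}$-valued random variables with
$X_{k,0}X_{k,1}=0$. Let $p_0,p_1\in(0,1]$ and $\rho=p_0/(p_0+p_1)$. Suppose
that for every $k\ge0$,
\begin{equation}\label{3.1}
|E[F\cdot(X_{k,\alpha}-p_\alpha)]|\le\ve_kp_\alpha,\qquad\alpha=0,1,
\end{equation}
whenever $F$ is a function of $(X_{j,0},X_{j,1})_{j<k}$ with $|F|\le1$. Then
for every integer $M\ge1$, in the notation \eqref{2.2},
\[
d_{TV}(\cL(S_\tau),\Geo(\rho))\le(1-p_0)^M+3p_0\sum_{k<M}\ve_k.
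\]
\end{lemma}

\begin{proof}
Passing to complements, it suffices to compare the two laws on sets
$U\subset\bbN$. Put
\[
h(j)=\sum_{i\ge0}\rho(1-\rho)^i\bbI_U(j+i),\qquad g(j)=\bbI_U(j)-h(j+1).
\]
Then $0\le h\le1$, $|g|\le1$ and $h(j)=\rho\bbI_U(j)+(1-\rho)h(j+1)$, whence
\begin{equation}\label{3.2}
\bbI_U(j)-h(j)=(1-\rho)g(j),\qquad h(j+1)-h(j)=-\rho g(j).
\end{equation}
Let $V_k=h(S_k)$ if $\tau\ge k$ and $V_k=\bbI_U(S_\tau)$ if $\tau<k$. Then
\begin{equation}\label{3.3}
V_{k+1}-V_k=\bbI_{\{\tau\ge k\}}\,g(S_k)\big((1-\rho)X_{k,0}-\rho X_{k,1}\big).
\end{equation}
Indeed, on $\{\tau\ge k\}$ this is the first identity in \eqref{3.2} if
$X_{k,0}=1$ and the second one if $X_{k,1}=1$. In all other cases both sides
vanish.

Since $(1-\rho)p_0=\rho p_1$, we may replace $X_{k,\alpha}$ by
$X_{k,\alpha}-p_\alpha$ in \eqref{3.3}. So \eqref{3.1} with
$F=\bbI_{\{\tau\ge k\}}g(S_k)$ gives
$|EV_{k+1}-EV_k|\le2(1-\rho)p_0\ve_k$. As $V_0=\Geo(\rho)(U)$ and
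$|\bbI_U(S_\tau)-V_M|\le\bbI_{\{\tau\ge M\}}$, summation yields
\[
|P\{S_\tau\in U\}-\Geo(\rho)(U)|\le P\{\tau\ge M\}+2p_0\sum_{k<M}\ve_k.
\]
Finally, \eqref{3.1} with $F=\bbI_{\{\tau\ge k\}}$ gives
\[
P\{\tau\ge k+1\}=E[\bbI_{\{\tau\ge k\}}(1-X_{k,0})]
\le(1-p_0)P\{\tau\ge k\}+p_0\ve_k,
\]
and so $P\{\tau\ge M\}\le(1-p_0)^M+p_0\sum_{k<M}\ve_k$.
\end{proof}

\subsection{Two mixing lemmas}
We verify \eqref{3.1} first for functions of distant coordinates, and then for
all functions of the earlier trials.

\begin{lemma}\label{lem3.2}
Let $I_1,\dots,I_\ell\subset\bbN$ be finite intervals at mutual distances at
least $R\ge1$, and let $K$ be the set of points of $\bbN$ at distance at least
$R$ from all of them. Let $U_i\in\cF_{I_i}$, $X=\prod_i\bbI_{U_i}$ and
$p=\prod_iP(U_i)$. Then for every $\cF_K$-measurable $F$ with $|F|\le1$,
\[
|E[F\cdot(X-p)]|\le C\psi(R)p.
\]
\end{lemma}

\begin{proof}
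Write $\psi=\psi(R)$. We claim that
\begin{equation}\label{3.4}
E(X\mid\cF_K)\ge(1-3\ell\psi)p.
\end{equation}
This is trivial if $\psi\ge1$, so let $\psi<1$. Fix $i$ and let
$D=D_-\cap D_+$, where the events $D_-$ and $D_+$ depend on the coordinates
lying at least $R$ to the left and to the right of $I_i$, respectively. By the
definition of $\psi$ and the inequality $(1+\psi)^{-1}\ge1-\psi$,
\[
P(D\cap U_i)\ge(1-\psi)^2P(D_-)P(U_i)P(D_+)\ge(1-\psi)^3P(D)P(U_i).
\]
The inequality between the outer terms passes to finite disjoint unions of such
sets $D$, which form an algebra, and to monotone limits. Hence it holds for
every event $D$ depending on the coordinates at distance at least $R$ from
$I_i$. Removing $U_1,\dots,U_\ell$ one at a time, we obtain
$E[\bbI_DX]\ge(1-\psi)^{3\ell}P(D)p$ for $D\in\cF_K$, which implies
\eqref{3.4}.

As $0\le1\pm F\le2$, it follows that $E[(1\pm F)(X-p)]\ge-6\ell\psi p$. Using
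both signs and then \eqref{2.1},
\[
|E[F\cdot(X-p)]|\le EX-p+6\ell\psi p
\le\big((1+\psi)^\ell-1+6\ell\psi\big)p\le C\psi p.\qedhere
\]
\end{proof}

Theorem \ref{thm2.1} concerns only the law of the process. Thus in both setups
we may take $\xi_j$ to be the coordinates of a sequence space ($\bbR^\bbN$ or
$\cA^\bbN$) whose left shift $T$ preserves $P$.

\begin{lemma}\label{lem3.3}
Let $w,\kappa\ge1$ be integers, $A_0,A_1\in\cF_{[0,w-1]}$ and
$B\in\cF_{[0,\kappa-1]}$. Suppose that $A=A_0\cup A_1$ satisfies
\begin{equation}\label{3.5}
A\subset B\quad\text{and}\quad A\cap T^{-d}A=\emptyset\ \text{ for }0<d<\kappa.
\end{equation}
Put $X_{k,\alpha}=\prod_{i=1}^\ell\bbI_{A_\alpha}\circ T^{q_i(k)}$ and
$p_\alpha=P(A_\alpha)^\ell$. If integers $k\ge0$ and $R\ge1$ satisfy
$q(k)\ge w+R-1$, then \eqref{3.1} holds for this $k$ with
\[
\ve_k=C\big((w+R)P(B)+\psi(R)\big).
\]
\end{lemma}

\begin{proof}
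The $k$th trial reads the intervals $I_i=[q_i(k),q_i(k)+w-1]$, whose mutual
distances are at least $R$. Let
\[
J=\{j<k:\ |q_i(j)-q_{i'}(k)|<w+R\text{ for some }i,i'\}.
\]
Each $q_i$ is injective, so $|J|\le2\ell^2(w+R)$. Given $F$ as in \eqref{3.1},
define $F'$ by substituting $0$ for its arguments $X_{j,0},X_{j,1}$ with
$j\in J$. Then $F'$ depends only on the coordinates at distance at least $R$
from all $I_i$, and
$|F-F'|\le2\sum_{j\in J}\bbI_A\circ T^{q_1(j)}$. By Lemma \ref{lem3.2} applied
to $F'$,
\[
|E[F\cdot(X_{k,\alpha}-p_\alpha)]|\le C\psi(R)p_\alpha
+2\sum_{j\in J}\Big(E\big[(\bbI_A\circ T^{q_1(j)})X_{k,\alpha}\big]
+P(B)p_\alpha\Big).
\]
Fix $j\in J$ and let $d=q_1(k)-q_1(j)>0$. If $d<\kappa$, the expectation in the
sum vanishes by \eqref{3.5}. If $d\ge\kappa$, enlarge $A$ to $B$. The event
$T^{-q_1(j)}B$ depends only on coordinates strictly to the left of $I_1$, so by
\eqref{2.1} this expectation is at most $(1+\psi(1))^\ell P(B)p_\alpha$.
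Summing over $J$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.1} and Corollary \ref{cor2.2}}
Take $w=\kappa=1$, $A_\alpha=\{\xi_0\in\Gamma_\alpha\}$ and $B=A_0\cup A_1$, so
that \eqref{3.5} is trivial. For every $k$, Lemma \ref{lem3.3} applies with
$R\wedge q(k)$ in place of $R$ and gives \eqref{3.1} with
\[
\ve_k=C\big((Q(\Gamma_0)+Q(\Gamma_1))R+\psi(R)+\psi(q(k))\big).
\]
Since $\Gamma_0\cap\Gamma_1=\emptyset$, we have $X_{k,0}X_{k,1}=0$, and Lemma
\ref{lem3.1} yields \eqref{2.3}.

For the corollary, fix $R$ and $t>0$, and let $M=\lceil t/p_0\rceil$. Along the
sequence, $Mp_0\to t$ and $M^{-1}\sum_{k<M}\psi(q(k))\to0$. Hence the upper
limit of the right hand side of \eqref{2.3} is at most $e^{-t}+Ct\psi(R)$. Let
$R\to\infty$ and then $t\to\infty$.\qed

\section{Returns of shifts to cylinder sets}\label{sec4}

\subsection{Derivation of Corollary \ref{cor2.4}}
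We deduce the corollary from Theorem \ref{thm2.3} by the usual Borel--Cantelli
argument (cf.\ \cite[Lemma 4.1]{KR2}). Let $n$ be so large that
$s=\lfloor(n\wedge m(n))/3\rfloor\ge1$, and write
$W_d(\omega)=(\omega_d,\dots,\omega_{d+s-1})$.

If $\pi(A_n^\omega,A_{m(n)}^\eta)\le s$, then $W_d(\omega)=W_0(\eta)$ or
$W_d(\eta)=W_0(\omega)$ for some $d\le s$. By \eqref{2.4}, each of these events
has $P\times P$-probability at most $e^{-\upsilon s}$. If
$\pi(A_n^\omega)\le s$, then $W_d(\omega)=W_0(\omega)$ for a multiple
$d\in[s,2s)$ of the period $\pi(A_n^\omega)$. For each fixed $d\ge s$ this
equality has probability at most $(1+\psi(1))e^{-\upsilon s}$, as we see from
\eqref{2.1} and \eqref{2.4} by summing over the values of $W_0$. The same holds
for $\eta$. Thus
\[
(P\times P)\{\kappa^{\omega,\eta}_{n,m(n)}\le s\}\le Cse^{-\upsilon s},
\]
which is summable in $n$ because $s\sim n/3$. So almost every pair lies in
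$\Omega_P\times\Omega_P$ and satisfies $\kappa^{\omega,\eta}_{n,m(n)}>s$ for
all large $n$. For such pairs the right hand side of \eqref{2.6} tends to
zero.\qed

\subsection{Proof of Theorem \ref{thm2.3}}
Note that
\begin{equation}\label{4.1}
\delta^{1/2}\le we^{-\upsilon\kappa/2}+\psi(m)^{1/2}.
\end{equation}
Both assertions are therefore trivial if $\delta\ge1$. Assume that $\delta<1$,
so that $1\le\kappa\le n\wedge m$, and take
\[
A_0=A_m^\eta,\qquad A_1=A_n^\omega,\qquad B=A_\kappa^\eta\cup A_\kappa^\omega.
\]
By the definition of $\kappa$, the sets $A_0,A_1$ are disjoint and \eqref{3.5}
holds. Also, $P(B)\le2e^{-\upsilon\kappa}$ by \eqref{2.4}. For $k>\gamma(w)$ we
have $q(k)\ge2w$, so Lemma \ref{lem3.3} with $R=w$ gives \eqref{3.1} with
$\ve_k=C\delta$.

Let $\Sigma'$ be the number of returns before the first hazard in the sequence
of trials $(X_{k,0},X_{k,1})$, $k>\gamma(w)$. Apply Lemma \ref{lem3.1} to this
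sequence with $M=\lceil|\ln\delta|/p_0\rceil$. Since $(1-p_0)^M\le\delta$ and
$Mp_0\le1+|\ln\delta|$, we get
\[
d_{TV}\big(\cL(\Sigma'),\Geo(p_0/(p_0+p_1))\big)\le C\delta(1+|\ln\delta|).
\]
Moreover, $\Sigma^{\omega,\eta}_{n,m}=\Sigma'$ unless $X_{k,\alpha}=1$ for some
$\alpha$ and some $k\le\gamma(w)$. By \eqref{2.4} the probability of this
exception is at most
\[
2(\gamma(w)+1)e^{-\upsilon(n\wedge m)}
\le2\gamma(w)e^{-\upsilon(n\wedge m)}+2\delta,
\]
and \eqref{2.5} follows. Finally, $\delta(1+|\ln\delta|)\le2\delta^{1/2}$ for
$0<\delta<1$. Together with \eqref{4.1} and $\kappa\le n\wedge m$, this turns
\eqref{2.5} into \eqref{2.6}.\qed

\end{document}
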